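\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\VTr}{\underline{Tr}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
\bf\Large Spin Crystals and the Stoner Transition\\ in the Hartree--Fock Theory of the Planar Fermi Gas
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Hartree--Fock energy of two-dimensional fermions with $N\ge2$ internal states and a contact repulsion of strength $g$. According to Stoner's theory, the ground state jumps from the paramagnet to the saturated ferromagnet at $g=4\pi$.

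We prove that this direct transition does not occur when all Hartree--Fock states are allowed. There are two couplings $0<g_-<4\pi<g_+<\infty$ such that the paramagnet is a ground state exactly for $g\le g_-$, and the ferromagnet exactly for $g\ge g_+$. In between, a state modulated in both space directions has lower energy than all homogeneous states, spin spirals and stripes. The same holds if the spins are required to be collinear. The instability is not seen by linear response: it comes from a term which is cubic in the amplitude of the modulation. We also give a consequence for the Hubbard model at low density.
\end{abstract}

\section{Introduction}

This article deals with the mean-field theory of itinerant magnetism in two dimensions. The particles are fermions with $N\ge2$ internal states, which may be spin states ($N=2$) or combined spin and valley states ($N=4$). Their formal Hamiltonian is
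$$\sum_j-\Delta_{x_j}+g\sum_{j<k}\delta(x_j-x_k),\qquad g\ge0,$$
and it is treated in the Hartree--Fock approximation. This is Stoner's model \cite{Stoner}. It is the usual starting point for the study of repulsive atomic gases in the plane \cite{Conduit}, and of the polarized phases observed in multilayer graphene and in AlAs quantum wells \cite{RGC,RC}. We first recall the accepted picture and then explain why it is incomplete.

Suppose that the state is translation-invariant, with densities $\rho_1,\dots,\rho_N$ adding up to $\rho$. Its lowest possible energy per unit area is
\begin{equation}\label{homog}
2\pi\sum_i\rho_i^2+g\sum_{i<j}\rho_i\rho_j=2\pi\rho^2+(g-4\pi)\sum_{i<j}\rho_i\rho_j .
\end{equation}
For $g<4\pi$ the minimum is the \emph{paramagnet}, $\rho_i=\rho/N$. For $g>4\pi$ it is the \emph{saturated ferromagnet}, in which a single $\rho_i$ is nonzero. One concludes that there is one discontinuous transition, located exactly where the susceptibility diverges. This is commonly taken to be the Hartree--Fock phase diagram, and it is the reference against which correlation effects are measured \cite{Conduit,RGC,RC,LPC}.

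The computation \eqref{homog} assumes translation invariance, and the usual tests do not decide whether this is legitimate. Overhauser's instability \cite{Overhauser} relies on the singularity of the Coulomb potential, which is absent here. The static response function of the planar Fermi sea is constant for wave vectors $|q|\le2k_F$ \cite{Stern}, so no modulation becomes linearly unstable before $g=4\pi$. All the higher static response functions vanish at small wave vectors \cite{FKST,NM}.

The rigorous results that we know of concern other regimes. Gontier and Lewin \cite{GL} studied the spin transition of the electron gas within translation-invariant states. For the Hubbard model, saturated ferromagnetism in Hartree--Fock theory was proved by Bach, Lieb and Solovej at infinite repulsion \cite{BLS}, and by Bach, Lieb and Travaglia at large finite repulsion for collinear states \cite{BLT}. These works do not describe what happens near the Stoner point.

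The closest earlier work is in the physics literature on the Kondo lattice, where electrons are coupled to classical moments of fixed length. For a parabolic band, Solenov, Mozyrsky and Martin \cite{SMM} argued that a non-coplanar texture with two wave vectors has lower energy than the ferromagnet and the spirals. Related vortex and skyrmion crystals were found in \cite{Ozawa,Wang}. The idea that effects beyond linear response select a two-dimensional texture belongs to these works, whose arguments are perturbative and numerical. In the Stoner model the size of the moment is itself a variable and charge modulations cost energy. To our knowledge, it was not known whether its transition is direct.

We show that it is not (Theorem \ref{thm_phase}). Stoner's answer is exact for all states which depend on one coordinate only (Theorem \ref{thm_1D}). But on an open interval of couplings containing $4\pi$, it is beaten by a state which is periodic in both directions. We also prove that this interval is bounded and stays away from $g=0$, with no assumption on the spin directions.

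The main difficulty is the following. At $g=4\pi$, one needs a state whose kinetic energy is below the Thomas--Fermi value and whose total density is almost constant. Isolated lumps can have the first property, but not the second. Small perturbations of the Fermi sea have the second, but gain nothing at second order. We use an exchange field of amplitude $w$ which connects four points of the Fermi circle in a closed loop with holonomy $-1$. Momenta within a distance of order $w$ from these points then lower the energy by an amount of order $w^3$, whereas the charge modulation costs only $O(w^4\log^2w)$ (Theorem \ref{thm_cubic}).

Section \ref{sec_model} contains the definitions and the statements, and Section \ref{sec_proofs} the proofs. Two explicit integrals are treated in the Appendix.

\section{Model and main results}\label{sec_model}

We write $x_\pm=\max(\pm x,0)$ and $\db p=(2\pi)^{-2}dp$. The trace of a finite matrix is $\tr$, and $|M|^2=\tr M^*M$. The mean value of a periodic function is $\av f$, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices.

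\subsection{Definition of the energy}

Let $A$ be an operator on $L^2(\R^2,\C^N)$ which commutes with the translations of a lattice $\cL$. In Fourier space it is described by $N\times N$ blocks $A(p,p')$, with $p-p'$ in the dual lattice $\cL^*$. Its trace per unit area and the associated Hilbert--Schmidt norm are
$$\VTr A=\int_{\R^2}\tr A(p,p)\,\db p,\qquad
\|A\|_2^2=\sum_{q\in\cL^*}\int_{\R^2}|A(p+q,p)|^2\,\db p .$$
Multiplication by $U=\sum_qU_qe^{iq\cdot x}$ has the blocks $U(p+q,p)=U_q$. The \emph{local matrix} $A(x,x)$ has the Fourier coefficients $\int A(p+q,p)\,\db p$.

A \emph{state} is an operator $0\le\gamma\le1$ which commutes with the translations of some lattice and satisfies $\VTr(1-\Delta)\gamma<\infty$. The lattice is arbitrary and depends on $\gamma$. We put
$$R(x)=\gamma(x,x),\qquad n(x)=\tr R(x),\qquad\rho=\av n .$$
A state is \emph{collinear} if it is diagonal in the canonical basis of $\C^N$. The Hartree--Fock energy per unit area is
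\begin{equation}\label{energy}
\boxed{\E_g(\gamma)=\VTr(-\Delta)\gamma+\frac g2\av{n^2-\tr R^2}.}
\end{equation}
The last two terms are the direct and exchange energies. Note that
\begin{equation}\label{int_bounds}
0\le n^2-\tr R^2\le(1-1/N)\,n^2 .
\end{equation}
A dilation which multiplies $\rho$ by $t$ multiplies $\E_g$ by $t^2$. Hence the ground state energy at density $\rho$ is $c(g)\rho^2$, where
$$c(g)=\inf_{\gamma\ne0}\frac{\E_g(\gamma)}{\rho^2}.$$
By \eqref{homog}, $c(g)\le c_S(g)$, where
$$c_S(g)=\min\{c_P(g),2\pi\},\qquad c_P(g)=\frac{2\pi}N+\frac g2\Big(1-\frac1N\Big).$$
Here $c_P(g)$ corresponds to the paramagnet and $2\pi$ to the ferromagnet.

\begin{remark}\rm
Periodicity is only a convenient way of working in infinite volume. The number $c(g)\rho^2$ is also the limit of the minimal energy per unit area in a large square with Dirichlet boundary conditions. Indeed, a state in the square can be repeated periodically at no cost. Conversely, a periodic state can be cut off smoothly at a cost proportional to the perimeter. One starts from a slightly larger density and multiplies by a constant $\le1$ to adjust the particle number.
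\end{remark}

\subsection{States which depend on one coordinate}

We call a state \emph{one-dimensional} if it commutes with all translations in some direction. This class contains the homogeneous states, the spin spirals, and all stripe states, whatever their profile.

\begin{thm}[Stoner's theory is exact for one-dimensional states]\label{thm_1D}
For all $g\ge0$ and every one-dimensional state, $\E_g(\gamma)\ge c_S(g)\rho^2$.
\end{thm}

This is a short consequence of the sharp matrix Lieb--Thirring inequality of Laptev and Weidl \cite{LW}.

\subsection{A cubic term in the energy of the Fermi sea}

We now take $k_F=1$ and place the Fermi sea in a weak exchange field $wV$. Second-order perturbation theory gives exactly the Thomas--Fermi energy $-\frac1{8\pi}\av{\tr(1-wV)^2}$ when the wave vectors of $V$ are shorter than $2$. The next result shows that the true energy can be lower.

\begin{thm}[Cubic energy gain]\label{thm_cubic}
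Let $N=2$ and
\begin{equation}\label{vortex}
V(x)=2\sigma_1\cos(\sqrt2\,x_1)+2\sigma_2\cos(\sqrt2\,x_2).
\end{equation}
There are constants $\kappa,C>0$ such that, for all small $w>0$, one can find a state $\gamma_w$ with the periods of $V$ and with momenta in the disc $|p|\le3$, satisfying
\begin{equation}\label{cubic}
\boxed{\VTr(-\Delta-1+wV)\gamma_w\le-\frac1{8\pi}\av{\tr(1-wV)^2}-\kappa w^3}
\end{equation}
and
\begin{equation}\label{flat}
\|n-\av n\|_{L^\infty}\le Cw^2\log(1/w).
\end{equation}
Any $\kappa<(\sqrt2-4/3)/\pi^2$ is allowed.

There is also a real trigonometric polynomial $v$ such that \eqref{cubic} and \eqref{flat} hold for $V=v\sigma_3$, with some $\kappa>0$ and with collinear states $\gamma_w$.
\end{thm}

The field \eqref{vortex} is a square array of spin vortices and antivortices. Its period is such that the Fermi circle passes through the corners of the Brillouin zone.

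\subsection{The phase diagram}

The following is the main result of the paper.

\begin{thm}[Existence of an intermediate phase]\label{thm_phase}
For every $N\ge2$ there are couplings
$$2\pi(2-\sqrt3)\le g_-<4\pi<g_+<\infty$$
with the following properties.

\smallskip\noindent$(i)$ The paramagnet is a ground state, that is $c(g)=c_P(g)$, if and only if $g\le g_-$.

\smallskip\noindent$(ii)$ The saturated ferromagnet is a ground state, that is $c(g)=2\pi$, if and only if $g\ge g_+$.

\smallskip\noindent$(iii)$ For $g_-<g<g_+$ we have $c(g)<c_S(g)$. In particular, no state whose energy is close enough to the minimum is one-dimensional.

\smallskip\noindent The same statements hold, with possibly different $g_\pm$, if the infimum is restricted to collinear states.
\end{thm}

Thus the paramagnet ceases to be the ground state while its susceptibility is still finite at every wave vector. Part $(ii)$ is a continuum counterpart of the theorem of \cite{BLT}, without the collinearity assumption made there.

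The theorem does not identify the minimizers in $(g_-,g_+)$, nor does it assert that they are periodic. The crystals of Theorem \ref{thm_cubic} are only trial states, and we have not estimated $g_+-g_-$. All our statements concern Hartree--Fock theory and not the many-body problem.

\subsection{The Hubbard model at low density}

For the Hubbard model on $\Z^2$ with unit hopping and on-site repulsion $g$, the Hartree--Fock energy per site is \eqref{energy} with $N=2$ and with $-\Delta$ replaced by
$$\eps_H(k)=4-2\cos k_1-2\cos k_2 .$$
Let $e(g,\rho)$ be its infimum over periodic states of density $\rho$.

Mean-field phase diagrams are often computed within \emph{spiral states}; see, e.g., \cite{Igoshev}. These are the states $M_Q\tilde\gamma M_Q^*$, where $\tilde\gamma$ is translation-invariant, $M_Q=\diag(1,e^{iQ\cdot x})$ and $Q\in[-\pi,\pi]^2$. They include the paramagnetic, ferromagnetic and N\'eel states. Let $e_{\rm sp}(g,\rho)$ be the corresponding infimum.

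\begin{corollary}[Spirals are not optimal at low density]\label{cor_Hubbard}
There are $\delta,\rho_0>0$ such that $e(g,\rho)\le e_{\rm sp}(g,\rho)-\delta\rho^2$ whenever $|g-4\pi|\le\delta$ and $0<\rho\le\rho_0$.
\end{corollary}

\section{Proofs}\label{sec_proofs}

Throughout this section $\eps(p)=|p|^2-1$. We shall use Stern's formula \cite{Stern}, which is recalled in the Appendix:
\begin{equation}\label{Lindhard}
L(q):=\int_{|p|<1<|p+q|}\frac{\db p}{\eps(p+q)-\eps(p)}=\frac1{8\pi}\Big(1-\sqrt{(1-4/|q|^2)_+}\Big),\qquad q\ne0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm_1D}}

The inequality of Laptev and Weidl \cite{LW} states that, for a matrix-valued function $U\ge0$ on $\R$ with $\tr U^2\in L^1(\R)$,
$$\Tr\Big(-\frac{d^2}{dx^2}-U\Big)_-^{3/2}\le\frac3{16}\int_\R\tr U^2 .$$
Since $\int_\R(\lambda-\xi^2)_+\,d\xi=\frac43\lambda^{3/2}$ for $\lambda\ge0$, it implies
\begin{equation}\label{LW}
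\int_\R\Tr\Big(-\frac{d^2}{dx^2}+\xi^2-U\Big)_-\frac{d\xi}{2\pi}\le\frac1{8\pi}\int_\R\tr U^2 .
\end{equation}

We may assume that $\gamma$ commutes with the translations in $x_2$ and is periodic in $x_1$. A Fourier transform in $x_2$ decomposes it into operators $0\le\gamma_\xi\le1$ on $L^2(\R,\C^N)$, and $R(x_1)=\int\gamma_\xi(x_1,x_1)\,d\xi/2\pi$.

Fix $m>0$ and let $U=4\pi\min(R,m)$, in the sense of the functional calculus. Let $0\le\chi\le1$ equal $1$ on $[-\ell,\ell]$ and vanish outside $[-\ell-1,\ell+1]$, with $|\chi'|\le2$. We use $\chi\gamma_\xi\chi$ as a trial state in \eqref{LW}, for the potential $U\1_{[-\ell,\ell]}$. This gives
$$2\ell\Big(\VTr(-\Delta)\gamma-\av{\tr UR}\Big)\ge-\frac{2\ell}{8\pi}\av{\tr U^2}-O(1)$$
as $\ell\to\infty$. Hence $\VTr(-\Delta)\gamma\ge2\pi\av{\tr\min(R,m)^2}$. Letting $m\to\infty$ and using \eqref{int_bounds}, we conclude that
$$\E_g(\gamma)\ge2\pi\av{n^2}+\Big(\frac g2-2\pi\Big)\av{n^2-\tr R^2}\ge c_S(g)\av{n^2}\ge c_S(g)\rho^2.\qquad\qed$$

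\subsection{Proof of Theorem \ref{thm_cubic}}

We first treat a general field $V=\sum_{q\in\cQ}V_qe^{iq\cdot x}$. Here $\cQ=-\cQ$ is a finite subset of a lattice $\cL^*$, and $V_{-q}=V_q^*$. We assume that
\begin{equation}\label{hypV}
\tr V_q=0,\qquad0<|q|<2,\qquad q+q'+q''\ne0\qquad\text{for all }q,q',q''\in\cQ .
\end{equation}
We set $V_q=0$ for $q\notin\cQ$.

\subsubsection*{Step 1: A finite-dimensional estimate.}

Consider block matrices indexed by a finite set. Let $h=\diag(\eps_a)$ with real scalars $\eps_a\ne0$, let $P=\1(h<0)$, and let $B$ be Hermitian. Define
$$e_2(h,B)=-\sum_{\eps_a<0<\eps_b}\frac{|B_{ba}|^2}{\eps_b-\eps_a}.$$
Let $A$ be the anti-Hermitian matrix with $PAP=P^\perp AP^\perp=0$ and $A_{ba}=-B_{ba}/(\eps_b-\eps_a)$ for $\eps_a<0<\eps_b$.

\begin{lemma}\label{lem_rot}
Assume that $B_{aa}=0$ for all $a$, and that the graph of the nonzero blocks of $B$ has no triangle. Then
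$$\big|\tr(h+B)e^APe^{-A}-\tr hP-e_2(h,B)\big|\le C\|B\|\,\|A\|^3,$$
where $C$ depends only on the dimension.
\end{lemma}

\begin{proof}
We have $[h,A]=-B'$, where $B'=PBP^\perp+P^\perp BP$. Since $e^{tA}$ is unitary, Taylor's formula gives
$$e^{-A}(h+B)e^A=h+(B-B')+\big[B-\tfrac12B',A\big]+\big[\big[\tfrac12B-\tfrac16B',A\big],A\big]+O(\|B\|\|A\|^3).$$
We multiply by $P$ and take the trace. By the assumptions on $B$, the second and fourth terms have zero diagonal blocks. The third one contributes $\frac12\tr P[B',A]=e_2(h,B)$.
\end{proof}

\subsubsection*{Step 2: The local model at the Fermi circle.}

A \emph{link} is a pair of momenta $(p,p+q)$ with $q\in\cQ$. For each $q\in\cQ$, the circles $|p|=1$ and $|p+q|=1$ cross transversally at two points. Let $S$ be the finite set of all these points. Every link with both ends on the unit circle has both ends in $S$. By transversality and compactness, there is $c>0$ such that
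\begin{equation}\label{transv}
|\eps(p)|+|\eps(p+q)|\ge c\,\dist(p,S)\qquad\text{for }|p|\le1,\ q\in\cQ .
\end{equation}

On $\C^S\otimes\C^N$ we introduce the matrices
$$h(p)=\diag(2a\cdot p)_{a\in S},\qquad W_{ba}=V_{b-a},$$
and, for almost every $p\in\R^2$, the function
\begin{equation}\label{def_j}
j(p)=-\tr\big(h(p)+W\big)_-+\tr h(p)_--e_2\big(h(p),W\big).
\end{equation}
If $a,b\in S$ are linked, then $b\ne\pm a$, and so $|a\cdot p|+|b\cdot p|\ge c|p|$. The denominators in $e_2$ and in $A$ are therefore at least $c|p|$. In particular $j$ is locally integrable. Using $P$ and $e^APe^{-A}$ as trial states for $h(p)+W$, together with Lemma \ref{lem_rot}, we find
\begin{equation}\label{j_bound}
j(p)\le C\min\big(|p|^{-1},|p|^{-3}\big).
\end{equation}
Hence
$$K(V):=\int_{\R^2}j(p)\,\db p$$
is well defined in $[-\infty,\infty)$.

\subsubsection*{Step 3: Construction of the trial state.}

\begin{lemma}\label{lem_trial}
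Assume \eqref{hypV} and let $\kappa<-K(V)$. For small $w>0$ there is a state $\gamma_w$, with momenta in $|p|\le3$, which satisfies \eqref{cubic} and \eqref{flat}. It is collinear if the matrices $V_q$ are diagonal.
\end{lemma}

\begin{proof}
We define $\gamma_w$ through its Bloch fibers $\gamma_k$, for almost every $k\in\R^2/\cL^*$. Each $\gamma_k$ is a projection supported on the \emph{sites} $p\in k+\cL^*$ with $|p|\le3$. The number of sites is bounded uniformly in $k$. On these sites, $-\Delta-1+wV$ is the matrix $h_k+B$, where $h_k=\diag(\eps(p))$ and $B_{p'p}=wV_{p'-p}$. Put
$$P_k=\1(h_k<0),\qquad e_0(k)=\tr h_kP_k,\qquad e_2(k)=e_2(h_k,B).$$
Every link starting in the unit disc ends at a site. By \eqref{Lindhard}, we get
\begin{equation}\label{second}
\int_{\R^2/\cL^*}\big(e_0(k)+e_2(k)\big)\db k=-\frac N{8\pi}-\frac{w^2}{8\pi}\sum_q|V_q|^2=-\frac1{8\pi}\av{\tr(1-wV)^2}.
\end{equation}
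It remains to integrate
$$d(k)=\tr(h_k+B)\gamma_k-e_0(k)-e_2(k).$$
Let $r(k)=\dist(k,S+\cL^*)$, and fix a large number $M$.

\smallskip
\emph{The region $r(k)\ge Mw$.} We take $\gamma_k=e^AP_ke^{-A}$, with $A$ as in Step 1. By \eqref{transv}, $\|A\|\le Cw/r(k)$. Lemma \ref{lem_rot} applies thanks to \eqref{hypV}, and gives $|d(k)|\le Cw^4/r(k)^3$. This region contributes at most $Cw^3/M$, where $C$ does not depend on $M$.

\smallskip
\emph{The region $r(k)<Mw$.} For small $w$, this is a disjoint union of discs $k=k_0+wp$, $|p|<M$, one for each class $S_0=S\cap(k_0+\cL^*)$. The matrices $h(p)$ and $W$ are block diagonal with respect to these classes. We denote by $h_0(p)$ and $W_0$ their blocks on $S_0$.

On the sites $a+wp$, $a\in S_0$, the matrix $h_k+B$ is exactly
$$w\big(h_0(p)+W_0\big)+w^2|p|^2 .$$
We take for $\gamma_k$ the direct sum of $\1(h_0(p)+W_0<0)$ on these sites and of $P_k$ on the other ones. Then
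$$\tr(h_k+B)\gamma_k-e_0(k)=w\Big(-\tr\big(h_0(p)+W_0\big)_-+\tr h_0(p)_-\Big)+O(w^2).$$
At $w=0$, a link which is not contained in $S_0$ has at least one end off the unit circle. Its denominator in $e_2(k)$, if it occurs, is thus bounded below for small $w$. Therefore
$$e_2(k)=w\,e_2\big(h_0(p)+w|p|^2,W_0\big)+O(w^2).$$
As $w\to0$, the function $e_2(h_0(p)+w|p|^2,W_0)$ converges almost everywhere to $e_2(h_0(p),W_0)$. It is bounded by $C/|p|$ on $|p|<M$. We sum over the classes and use dominated convergence. This region contributes $w^3\big(\int_{|p|<M}j\,\db p+o(1)\big)$.

\smallskip
Altogether,
$$\limsup_{w\to0}\,w^{-3}\int d(k)\,\db k\le\int_{|p|<M}j(p)\,\db p+\frac CM .$$
The right side tends to $K(V)$ as $M\to\infty$. We fix $M$ so that it is less than $-\kappa$, and \eqref{cubic} follows from \eqref{second}.

We turn to the density. Its Fourier coefficient at $q\in\cL^*$ is
$$n_q=\int_{\R^2/\cL^*}\sum_p\tr\gamma_k(p+q,p)\,\db k,$$
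and it vanishes for $|q|>6$. Let $q\ne0$. The region $r(k)<Mw$ has area $O(w^2)$. In the other region,
$$\gamma_k=P_k+[A,P_k]+O\big(w^2/r(k)^2\big).$$
The first term has no off-diagonal block. The blocks of the second one are multiples of the traceless matrices $V_{q'}$. Hence $|n_q|\le Cw^2\log(1/w)$, which proves \eqref{flat}. The last assertion of the lemma is clear from the construction.
\end{proof}

\subsubsection*{Step 4: Two fields with $K(V)<0$.}

Let $a_1,\dots,a_4$ be unit vectors, indexed cyclically, with $a_{i+1}\ne\pm a_i$. Consider the scalar $4\times4$ matrices
\begin{equation}\label{four}
h(p)=\diag(2a_i\cdot p),\qquad
W=\begin{pmatrix}0&1&0&-1\\1&0&1&0\\0&1&0&1\\-1&0&1&0\end{pmatrix}.
\end{equation}
Let $K_4(a_1,\dots,a_4)=\int j\,\db p$, with $j$ given by \eqref{def_j}. Lemma \ref{lem_K4} in the Appendix shows that
\begin{equation}\label{K4}
K_4\le-\frac{\sqrt2-4/3}{2\pi^2}<0
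\end{equation}
when the $a_i$ are the consecutive vertices of a square.

The field \eqref{vortex} satisfies \eqref{hypV}, and $S$ is the square $\{(\pm1,\pm1)/\sqrt2\}$. Its four sides carry the blocks $\sigma_1,\sigma_2,\sigma_1,\sigma_2$, whose product is $-1$. Conjugation by $\diag(1,\sigma_1,\sigma_2\sigma_1,\sigma_1\sigma_2\sigma_1)$ turns the local model into two copies of \eqref{four}. Thus $K(V)=2K_4$, and Lemma \ref{lem_trial} proves the first part of the theorem.

For the collinear field we deform the square. The bound \eqref{j_bound} is uniform for $(a_i)$ near a square, and $j(p)$ is continuous in $(a_i)$ at the square for almost every $p$. By Fatou's lemma, $K_4<0$ in a neighborhood of the square. Rational points are dense in the unit circle. We can therefore choose rational $a_i$ in this neighborhood such that the eight points $\pm a_i$ are distinct.

Let $q_i=a_{i+1}-a_i$ and $\cQ=\{\pm q_i\}$, which is contained in a lattice. The only solutions of $|p|=|p+q_i|=1$ are $p=a_i$ and $p=-a_{i+1}$. It follows that the eight vectors $\pm q_i$ are distinct, that $S=\{\pm a_i\}$, and that the links in $S$ form the two disjoint cycles $(a_i)$ and $(-a_i)$. We take $V=v\sigma_3$ with
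$$v(x)=2\cos(q_1\cdot x)+2\cos(q_2\cdot x)+2\cos(q_3\cdot x)-2\cos(q_4\cdot x).$$
Condition \eqref{hypV} holds if the $a_i$ are close enough to the square. The local model is the direct sum of four copies of \eqref{four}, up to the changes $p\to-p$ and $W\to-W$. Neither affects $K_4$; the second is a conjugation by $\diag(1,-1,1,-1)$. Hence $K(V)=4K_4<0$, and Lemma \ref{lem_trial} applies again.\qed

\subsection{Proof of Theorem \ref{thm_phase}}

\subsubsection*{Step 1: The inequality $c(4\pi)<2\pi$.}

It is enough to treat $N=2$, since the other components may be left empty. Let $\gamma_w$ be given by Theorem \ref{thm_cubic}, and let $U=1-wV$. Completing the square gives $-2\pi\tr R^2\le-\tr UR+\tr U^2/(8\pi)$. Therefore
\begin{align}
\E_{4\pi}(\gamma_w)&\le\VTr(-\Delta-U)\gamma_w+\frac1{8\pi}\av{\tr U^2}+2\pi\av{n^2}\nonumber\\
&\le2\pi\rho^2-\kappa w^3+Cw^4\log^2w,\label{gain}
\end{align}
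by \eqref{cubic} and \eqref{flat}. This is less than $2\pi\rho^2$ for small $w$. The argument applies to both families of trial states, in particular to the collinear one.

\subsubsection*{Step 2: The paramagnet is a ground state for $g\le2\pi(2-\sqrt3)$.}

We adapt to periodic matrix densities the proof of the positive-density Lieb--Thirring inequality of Frank, Lewin, Lieb and Seiringer \cite{FLLS}, which uses a method of Rumin \cite{Rumin}.

By scaling, let $\rho=N/(4\pi)$. Put $P=\1(-\Delta<1)$ and $X=\gamma-P$. The blocks $X_+=P^\perp XP^\perp$ and $X_-=-PXP$ lie between $0$ and $1$. As observed in \cite{BBHS}, $\gamma^2\le\gamma$ means that $X^2\le X_++X_-$. Since $\VTr X=0$,
$$D:=\VTr(-\Delta)\gamma-\frac{2\pi\rho^2}N=\VTr|\eps|(X_++X_-)\ge\VTr|\eps|X^2 .$$
The local matrix of $X$ is $Y=R-\rho/N$. We write $Y=Y_+-Y_-+Y_0$, where $Y_\pm\ge0$ are the local matrices of $X_\pm$.

For $t>0$, let $Y_{\pm,t}$ be the local matrix of $\1(|\eps|>t)X_\pm\1(|\eps|>t)$. The shell $\{0<\pm\eps\le t\}$ has measure at most $t/(4\pi)$ for $\db p$. By the triangle inequality, for almost every $x$ and every unit vector $z\in\C^N$,
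$$\big(z^*Y_\pm(x)z\big)^{1/2}\le\big(z^*Y_{\pm,t}(x)z\big)^{1/2}+\big(t/4\pi\big)^{1/2}.$$
We let $z$ run over an eigenbasis of $Y_\pm(x)$ and use
$$\int_0^\infty\big(\sqrt\lambda-\sqrt{t/4\pi}\big)_+^2\,dt=\frac{2\pi}3\lambda^2 .$$
This yields
$$\VTr|\eps|X_\pm=\int_0^\infty\av{\tr Y_{\pm,t}}\,dt\ge\frac{2\pi}3\av{\tr Y_\pm^2}.$$
As $\tr Y_+Y_-\ge0$, we obtain $\av{\tr(Y_+-Y_-)^2}\le3D/(2\pi)$.

Next, let $U$ be a Hermitian trigonometric polynomial with the periods of $\gamma$. We use the Cauchy--Schwarz inequality with the weight $|\eps(p)|+|\eps(p+q)|$, and the bound $L(q)\le1/(8\pi)$:
\begin{align*}
|\av{\tr UY_0}|&\le2\sum_q|U_q|\int_{|p|<1<|p+q|}|X(p+q,p)|\,\db p\\
&\le2\Big(\frac{\av{\tr U^2}}{8\pi}\Big)^{1/2}\big(\VTr|\eps|X^2\big)^{1/2}.
\end{align*}
By duality, $\av{\tr Y_0^2}\le D/(2\pi)$. Combining the two estimates gives
$$\av{\tr Y^2}\le\frac{(1+\sqrt3)^2}{2\pi}D=\frac{2+\sqrt3}\pi D .$$
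Finally, $\av{n^2}\ge\rho^2$ and $\av{\tr R^2}=\rho^2/N+\av{\tr Y^2}$. Hence
$$\E_g(\gamma)\ge c_P(g)\rho^2+\Big(1-g\,\frac{2+\sqrt3}{2\pi}\Big)D,$$
and the claim follows.

\subsubsection*{Step 3: The ferromagnet is a ground state for large $g$.}

We need a stable form of the Berezin--Li--Yau inequality \cite{Berezin,LY}, in which the domain is replaced by a field of projections.

\begin{lemma}\label{lem_BLY}
There is a universal constant $C_0$ with the following property. For every state $\gamma$ and every measurable field of orthogonal projections $\Pi(x)$ on $\C^N$ with the same periods,
$$\VTr(-\Delta-1)\gamma\ge-\frac{\av{\tr\Pi}}{8\pi}-C_0\av{\tr\Pi^\perp R}.$$
\end{lemma}

\begin{proof}
Let $F=\eps_-$ and $G=\min(\eps_+,1)$, seen as Fourier multipliers. Let $\gamma'=\Pi\gamma\Pi$, so that $0\le\gamma'\le\Pi$. We introduce the nonnegative quantities
$$\eta=\av{\tr\Pi^\perp R}=\|\Pi^\perp\gamma^{1/2}\|_2^2,\qquad D=\VTr F(\Pi-\gamma')+\VTr\eps_+\gamma,$$
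$$\tau=\sum_q|\Pi_q|^2\min(|q|^2,1).$$
We have $\VTr F\Pi=\av{\tr\Pi}/(8\pi)$. Splitting $\gamma$ into four blocks with respect to $\Pi$ in $\VTr F\gamma$, we find
\begin{equation}\label{BLY1}
\VTr(-\Delta-1)\gamma\ge-\frac{\av{\tr\Pi}}{8\pi}+D-\eta-2\sqrt\eta\,\|\Pi^\perp F\Pi\|_2 .
\end{equation}
Since $F$ is Lipschitz with compact support,
\begin{equation}\label{BLY2}
\|\Pi^\perp F\Pi\|_2^2\le\|[F,\Pi]\|_2^2=\sum_q|\Pi_q|^2\int|F(p+q)-F(p)|^2\,\db p\le C\tau .
\end{equation}

It remains to bound $\tau$. Let $q\ne0$ and $t=\min(|q|,1)$. Consider the momenta $p$ with $1-t/2\le|p|^2\le1-t/4$ which make an angle at most $\pi/4$ with $q$. They form a set of area $\pi t/16$. On this set $p\cdot q\ge t/2$, so $F(p)\ge t/4$ and $G(p+q)\ge t/2$. It follows that
$$\int\min\big(F(p),G(p+q)\big)\db p\ge ct^2 .$$
We now write $\Pi_q=(\Pi-\gamma')(p+q,p)+\gamma'(p+q,p)$ and obtain
\begin{align*}
c\tau&\le\sum_q\int\min\big(F(p),G(p+q)\big)|\Pi_q|^2\,\db p\\
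&\le2\|(\Pi-\gamma')F^{1/2}\|_2^2+2\|G^{1/2}\gamma'\|_2^2\\
&\le2\VTr F(\Pi-\gamma')+2\VTr G\gamma' .
\end{align*}
Moreover,
$$\VTr G\gamma'=\|G^{1/2}(1-\Pi^\perp)\gamma^{1/2}\|_2^2\le2\VTr\eps_+\gamma+2\eta .$$
Thus $\tau\le C(D+\eta)$. By \eqref{BLY2}, the last three terms of \eqref{BLY1} add up to at least $D-\eta-C\sqrt{\eta(D+\eta)}\ge-C_0\eta$.
\end{proof}

By scaling, let $\rho=1/(4\pi)$. Denote by $\lambda(x)$ the largest eigenvalue of $R(x)$, and put
$$I=\tfrac12\av{n^2-\tr R^2}\ge\av{\lambda(n-\lambda)},\qquad\theta=\frac1{8\pi C_0N}.$$
Where $\lambda(x)\ge\theta$, let $\Pi(x)$ be the projection on a corresponding eigenvector, chosen measurably and periodically. Elsewhere let $\Pi(x)=0$. With $\omega=\av{\1(\lambda<\theta)}$, we have
$$\av{\tr\Pi}=1-\omega,\qquad\av{\tr\Pi^\perp R}\le N\theta\omega+I/\theta .$$
The terms in $\omega$ cancel in Lemma \ref{lem_BLY}, and we are left with
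$$\E_g(\gamma)\ge\rho-\frac1{8\pi}+\Big(g-\frac{C_0}\theta\Big)I .$$
Since $\rho-1/(8\pi)=2\pi\rho^2$, this proves that $c(g)=2\pi$ for $g\ge8\pi C_0^2N$.

\subsubsection*{Step 4: Conclusion.}

The function $c$ is an infimum of affine functions. It is therefore concave, and continuous on $(0,\infty)$. The functions $c_P-c$ and $2\pi-c$ are convex and nonnegative, so their zero sets are intervals. By Steps 2 and 3, these intervals have the form $[0,g_-]$ and $[g_+,\infty)$, with $g_-\ge2\pi(2-\sqrt3)$ and $g_+<\infty$. By Step 1, neither contains $4\pi$. This proves $(i)$ and $(ii)$, and $(iii)$ follows from Theorem \ref{thm_1D}. The paramagnet and the ferromagnet are collinear, so the same proof applies to collinear states.\qed

\subsection{Proof of Corollary \ref{cor_Hubbard}}

In this proof $|g-4\pi|\le1$, and the error terms are uniform in $g$. Recall that $\frac12(n^2-\tr R^2)=\det R$ when $N=2$.

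\subsubsection*{Step 1: Upper bound on $e$.}

Fix a state $\gamma=\gamma_w$ associated with \eqref{vortex} for which \eqref{gain} is less than $2\pi\rho_\gamma^2$, where $\rho_\gamma$ is its density. Dilate it so that its period is a large integer $\ell$. Its momenta are then $O(1/\ell)$, so its Bloch matrices define a periodic state on $\Z^2$, whose density $\rho_\ell$ is proportional to $\ell^{-2}$.

The function $\det R$ is a trigonometric polynomial with frequencies $O(1/\ell)$. It thus has the same mean on $\Z^2$ and on $\R^2$. Since $\eps_H(k)\le|k|^2$, the lattice energy is at most $\E_g(\gamma)\rho_\ell^2/\rho_\gamma^2$. For $\rho_{\ell+1}<\rho\le\rho_\ell$ we multiply the state by $\rho/\rho_\ell$, which does not increase the energy. Hence
\begin{equation}\label{Hub_up}
e(g,\rho)\le\big(\E_g(\gamma)/\rho_\gamma^2+o(1)\big)\rho^2\qquad\text{as }\rho\to0 .
\end{equation}

\subsubsection*{Step 2: Lower bound on $e_{\rm sp}$.}

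A spiral state is given by $2\times2$ matrices $0\le\tilde\gamma(k)\le1$, periodic in $k$. With $\tilde R=\int_{[-\pi,\pi]^2}\tilde\gamma\,\db k$, its energy is
$$\int_{[-\pi,\pi]^2}\big(\eps_H(k)\tilde\gamma_{11}(k)+\eps_H(k+Q)\tilde\gamma_{22}(k)\big)\db k+g\det\tilde R .$$
We may assume that this is at most $2\pi\rho^2$, as otherwise \eqref{Hub_low} below is obvious.

Let $\Lambda=\rho^{1/4}$. For $k\in\R^2$, put
$$\chi(k)=\diag\big(\1(|k|\le\Lambda),\1(|k+Q|\le\Lambda)\big),\qquad\gamma'(k)=\chi(k)\tilde\gamma(k)\chi(k).$$
For small $\rho$, the union of the two discs projects injectively to the torus. The matrices $\gamma'(k)$ define a spiral state on $\R^2$, which is one-dimensional.

The discarded particles have density at most $C\rho^2/\Lambda^2=C\rho^{3/2}$. By the Cauchy--Schwarz inequality, $\int_{\R^2}\gamma'\,\db k=\tilde R+O(\rho^{5/4})$. Also $\eps_H(k)\ge(1-\Lambda^2/12)|k|^2$ for $|k|\le\Lambda$. Theorem \ref{thm_1D}, applied to the continuum spiral, now gives
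\begin{equation}\label{Hub_low}
e_{\rm sp}(g,\rho)\ge\big(c_S(g)-C\rho^{1/4}\big)\rho^2 .
\end{equation}
The function $c_S(g)-\E_g(\gamma)/\rho_\gamma^2$ is continuous, and positive at $g=4\pi$. The corollary follows from \eqref{Hub_up} and \eqref{Hub_low}.\qed

\appendix

\section{Study of the integrals $L$ and $K_4$}

\subsection{The function $L$}

The map $p\mapsto-p-q$ preserves the set $\{|p|<1,\ |p+q|<1\}$ and reverses the sign of $\eps(p+q)-\eps(p)$. This set can therefore be added to the domain of integration, in the principal value sense. We get
$$L(q)=\frac1{4\pi^2|q|}\ {\rm p.v.}\!\int_{-1}^1\frac{\sqrt{1-t^2}}{t+|q|/2}\,dt .$$
The last integral is the Hilbert transform of the semicircle. It equals $\pi\big(|q|/2-\sqrt{(|q|^2/4-1)_+}\big)$, which gives \eqref{Lindhard}.

\subsection{The value of $K_4$ at a square}

\begin{lemma}\label{lem_K4}
If $a_1\perp a_2$, $a_3=-a_1$ and $a_4=-a_2$, then \eqref{K4} holds.
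\end{lemma}

\begin{proof}
Let $u=2a_1\cdot p$ and $v=2a_2\cdot p$, so that $\db p=du\,dv/(16\pi^2)$ and $h=\diag(u,v,-u,-v)$. Put $s=|u|+|v|$ and $y=|uv|$. Then $\tr h_-=s$. Exactly two edges of the cycle join a negative entry of $h$ to a positive one, and $e_2(h,W)=-2/s$. A direct computation gives
$$\det(h+W-\lambda)=\lambda^4-(u^2+v^2+4)\lambda^2+u^2v^2+4 .$$
The eigenvalues are thus $\pm\lambda_1,\pm\lambda_2$ with $\lambda_i>0$, and
$$(\lambda_1+\lambda_2)^2=s^2+4+b(y),\qquad b(y)=2\sqrt{y^2+4}-2y .$$
Consequently $16\pi^2K_4=J_1-J_2$, where
\begin{align*}
J_1&=\iint_{\R^2}\Big(s+\frac2s-\sqrt{s^2+4}\Big)du\,dv,\\
J_2&=\iint_{\R^2}\Big(\sqrt{s^2+4+b(y)}-\sqrt{s^2+4}\Big)du\,dv .
\end{align*}
The first integral is explicit:
$$J_1=4\int_0^\infty\Big(s^2+2-s\sqrt{s^2+4}\Big)ds=\frac{32}3 .$$

For the second one, note that $4/(1+y)\le b(y)\le4$. The integrand is therefore at least $2(1+y)^{-1}(s^2+8)^{-1/2}$. In each of the eight sectors bounded by the axes and the diagonals, $(s,y)$ are coordinates with $0<y<s^2/4$, and
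$$du\,dv=\frac{ds\,dy}{\sqrt{s^2-4y}}\ge\frac{ds\,dy}s .$$
Using $\log(1+x)\ge2x/(2+x)$, we arrive at
$$J_2\ge16\int_0^\infty\frac{\log(1+s^2/4)}{s\sqrt{s^2+8}}\,ds\ge32\int_0^\infty\frac{s\,ds}{(s^2+8)^{3/2}}=8\sqrt2 .$$
Hence $16\pi^2K_4\le32/3-8\sqrt2$, which is \eqref{K4}.
\end{proof}

\begin{remark}\rm
If the entries $-1$ in \eqref{four} are replaced by $+1$, then $b$ is replaced by $0$, and the integral becomes $J_1/(16\pi^2)>0$. The energy gain is thus due to the holonomy $-1$ around the loop.
\end{remark}

\end{document}
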